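\documentclass[nofootinbib,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\msun}{\mathrm{M}_\odot}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\rate}{\mathrm{Gpc^{-3}\,yr^{-1}}}

\begin{document}
\title{GW190521: how far do undetected mergers limit the odds of a counterpart?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The AGN flare ZTF19abanrhr has been associated with the black hole merger GW190521 at odds of $400:1$, whereas the latest analysis of its flare catalog gives the pair a probability below $0.32$. Both figures depend on the poorly known number of unrelated flares. We derive an upper limit on the odds that does not. A mechanism that lights up detected mergers also lights up those that the interferometers missed, and its overall efficiency cancels between the two. The resulting ceiling holds for any background of unrelated flares and can be attained. We evaluate it with the measured merger rate and the 200-day delay window of the catalog searches. With the mass function and Bayes factor behind the $400:1$ claim, the odds are at most $13:1$. With a constant efficiency and the most favorable discovery-paper localization, the association probability is at most $0.072$. Counting the missed mergers also limits the fraction of all mergers at $0.2<z<1.2$ with a cataloged flare to $0.43\%$ at 90\% confidence, seven times below the coincidence limit when the efficiency is constant. Strongly mass-selective mechanisms are not excluded. Finally, we bound the effect that the candidate can have on the Hubble constant.
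\end{abstract}

\maketitle

\section{Introduction}
The gravitational-wave (GW) signal GW190521 was recorded seven weeks into the third LIGO--Virgo observing run (O3). It came from a binary black hole with a total mass of about $150\ \msun$ \cite{discovery}. The Zwicky Transient Facility (ZTF) then found a flare, ZTF19abanrhr, in an active galactic nucleus (AGN) at redshift $z_f=0.438$ inside the GW localization. Graham \emph{et al.} \cite{graham20} interpreted it as emission from the remnant recoiling through the accretion disk \cite{mckernan19}.

Studies of this single pair have given increasingly large odds. Ashton \emph{et al.} \cite{ashton21} multiplied the localization overlap by prior odds of $1/13$, the inverse of the number of similar flares, and obtained odds between 1 and 12. A different mass-ratio prior raised them to 72 \cite{bustillo}. Morton \emph{et al.} \cite{morton} used the GWTC-2.1 samples \cite{gwtc21}, an AGN mass function \cite{vaccaro} and a model of the environmental redshift. They found a Bayes factor $\ln\mathcal{B}=8.6$ and, with the same prior odds, odds of about 400.

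Studies of whole catalogs point the other way. They apply signal-plus-background likelihoods \cite{palmese} to the 20 flares selected in Ref.~\cite{graham23}. Veronesi \emph{et al.} \cite{veronesi} limit the flaring fraction to $15.5\%$ inside the ZTF footprint. Cabrera \emph{et al.} \cite{cabrera} obtain $3.1\%$, both limits being at 90\% credibility, and find a probability below $0.32$ ($1\sigma$) for the GW190521 pair. A different flare sample has since produced a candidate for GW190412 \cite{zhu}, and Ref.~\cite{review} surveys the field.

These analyses all weigh the association against a separately specified background. Published estimates of the chance-coincidence probability run from $0.5\%$ \cite{graham20} to $70\%$ \cite{palmese}. We therefore ask: \emph{how large can the odds be, whatever the background is?}

Section~\ref{sec:mot} explains why this question has a finite answer, and Sec.~\ref{sec:meth} derives it. We apply it to GW190521 in Sec.~\ref{sec:res} and turn to the Hubble constant in Sec.~\ref{sec:H0}. All numbers follow from published quantities by the arithmetic shown; we have not reanalyzed any data.

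\section{Motivation}\label{sec:mot}
Suppose that ZTF19abanrhr were known to come from a black hole merger. We would still have to decide which merger. The 90\% localization volume of GW190521 is about $4\ \mathrm{Gpc}^3$ \cite{palmese}, and such a volume hosts tens of mergers in 200 days. Nearly all of them go undetected. In particular, more than half of the 200 days before the flare peaked fall before O3 began.

Raising the flare efficiency makes GW190521 a more likely parent, but it makes each of these hidden mergers more likely by the same factor. The odds therefore saturate. They cannot be obtained by choosing a flaring population and the prior odds independently.

Several ingredients of this argument are known. Prior odds written as a ratio of rates are due to Ashton \emph{et al.} \cite{ashton18}. Lasky \emph{et al.} \cite{lasky} maximize them over the fraction of GW events with a counterpart, which gives a limit in terms of the observed transient rate. Sums over possible pairings are standard in catalog cross-identification and target tracking \cite{sutherland,reid}. Cabrera \emph{et al.} remark that some flares may belong to undetected mergers, but their background does not grow with the efficiency. Tagawa \emph{et al.} \cite{tagawa} compare flare counts with the merger rate at the order-of-magnitude level. To our knowledge, the background-free ceiling below and its consequences for GW190521 are new.

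\section{Methods}\label{sec:meth}
We first define the model, then derive the ceiling, and finally collect the observational inputs.

\subsection{Merger and flare populations}
Let $x$ denote sky position and redshift, with $\dd x$ the comoving volume element, and let $t$ be observer time. The vector $\theta$ holds all other properties of a merger: masses, spins, orientation and environment. Doppler and gravitational shifts near a supermassive black hole are thus included. We fix the hyperparameters $\Lambda$, which describe the cosmology, the populations and the flare physics, and make four assumptions.
\begin{enumerate}
\item Mergers form a Poisson process with time-independent intensity $\nu(\theta,x)$. Their rate density is $n=\int\nu\,\dd\theta=R(z)/(1+z)$, where $R$ is the source-frame rate.
\item A merger enters the GW catalog with data $d$ with density $L(d|\theta,x,t)$. Its detection probability is $\epsilon=\int L\,\dd d$. The merger time $t_d$ is part of $d$.
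\item Independently of the detector noise, a merger produces at most one cataloged flare. The flare occurs at the same $x$ after a delay $s$, with density $k(s|\theta,x,t)$, where $\int k\,\dd s\le1$.
\item Unrelated flares form an arbitrary point process, independent of the mergers at fixed $\Lambda$.
\end{enumerate}
The function $k$ includes the probability of merging in an AGN, of emitting, of being unobscured and of passing the survey cuts. Both catalogs have finite expected size. A flare is recorded as $f=(x_f,t_f)$.

\subsection{Bayesian statistical framework}
\subsubsection{Association and coincidence}
An observed merger appears in both catalogs, in the GW catalog only, or in the flare catalog only. By the marking theorem \cite{kingman}, these classes are independent Poisson processes.

With $\Delta t=t_f-t_d$, the intensity of true pairs is
\begin{equation}
S(d,f)=\int\nu(\theta,x_f)\,L(d|\theta,x_f,t_d)\,k(\Delta t|\theta,x_f,t_d)\,\dd\theta .
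\end{equation}
The intensity of all GW events is $N(d)=\int\nu L\,\dd\theta\,\dd x$. That of events without a flare is
\begin{equation}
G(d)=\int\nu L\Big[1-\int k\,\dd s\Big]\dd\theta\,\dd x\equiv(1-Q)\,N(d).
\end{equation}
Here $Q$ is the probability, given $d$ alone, that the event has a cataloged flare. The intensity of flares from hidden mergers is
\begin{multline}\label{eq:H}
H(f)=\int\nu(\theta,x_f)\,[1-\epsilon(\theta,x_f,t_f-s)]\\
\times k(s|\theta,x_f,t_f-s)\,\dd\theta\,\dd s .
\end{multline}

Suppose first that the unrelated flares are Poisson with intensity $b(f)\ge0$, and put $F=H+b$. Let $M$ be a set of disjoint pairs $(i,j)$ of an event $d_i$ and a flare $f_j$. The density of a Poisson realization is the product of the intensities at its points, times a constant. The posterior probability that $M$ is the set of true pairs is therefore proportional to
\begin{equation}\label{eq:W}
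W(M)=\prod_{(i,j)\in M}S_{ij}\prod_{i\ \mathrm{unpaired}}G_i\prod_{j\ \mathrm{unpaired}}F_j .
\end{equation}

\subsubsection{The ceiling}
Fix a pair $(i,j)$ with $S_{ij},G_i,H_j>0$. Deleting it from a set $M$ that contains it multiplies $W$ by $G_iF_j/S_{ij}$. This deletion maps the sets containing the pair injectively into those that do not. Hence
\begin{equation}
\sum_{M\not\ni(i,j)}W(M)\ \ge\ \frac{G_iF_j}{S_{ij}}\sum_{M\ni(i,j)}W(M).
\end{equation}
The odds of the association, given both complete catalogs, thus obey
\begin{equation}\label{eq:poisson}
\Od\le\frac{S}{G\,(H+b)} .
\end{equation}

Now let the background be arbitrary, and condition on its realization. If $f_j$ belongs to it, the association has probability zero. Otherwise, by assumption 4, the remaining flares and the GW catalog follow Eq.~\eqref{eq:W} with $b=0$. The association then has probability at most $w/(1+w)$, with $w=S/(GH)$. Since $w$ depends only on $d_i$ and $f_j$, the bound survives averaging over the background. We conclude that, \emph{for every background},
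\begin{equation}\label{eq:ceiling}
\boxed{\ \Od\le\frac{S}{G\,H}\ }
\end{equation}

The bound cannot be improved in general. If there are no unrelated flares and neither member of the pair has another possible partner, the deletion is a bijection and equality holds.

If the right-hand side is at most $\bar\Od$ for all $\Lambda$ in some family, the association probability is at most $\bar\Od/(1+\bar\Od)$ for each member. The same is then true after marginalizing with any prior on that family.

\subsubsection{Localization and Bayes factor}
For mergers that could have produced our flare, take
\begin{equation}
k(s|\theta,x_f,t_f-s)=q(\theta)\,\tau(s),
\end{equation}
where $\tau$ is a normalized delay density and $0\le q\le1$ is the efficiency at the position and epoch of the flare. We leave $k$ unrestricted elsewhere. The flaring mergers have rate density and parameter distribution
\begin{equation}
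A=\int\nu(\theta,x_f)\,q\,\dd\theta,\qquad p_A(\theta)=\frac{\nu(\theta,x_f)\,q(\theta)}{A}.
\end{equation}
Let $\bar\epsilon(s)$ be the average of $\epsilon(\theta,x_f,t_f-s)$ over $p_A$. We define the \emph{hidden time}
\begin{equation}\label{eq:Tu}
T_u=\frac{1}{\tau(\Delta t)}\int\tau(s)\,[1-\bar\epsilon(s)]\,\dd s .
\end{equation}
Then $H=\tau(\Delta t)\,A\,T_u$ and $S=\tau(\Delta t)\,A\,Z_A$, where $Z_A=\int p_AL\,\dd\theta$ is the GW evidence for a source at $x_f$. The unknown rate $A$ cancels in Eq.~\eqref{eq:ceiling}:
\begin{equation}\label{eq:cancel}
\Od\le\frac{Z_A}{(1-Q)\,T_u\,N}.
\end{equation}
We use this inequality in three forms.

\emph{Bayes factor.} Consider a coincidence model with parameter distribution $p_C(\theta)$ and positions uniform in a comoving volume $V$. Its evidence is $Z_C=V^{-1}\int_Vp_CL\,\dd\theta\,\dd x$, and $\mathcal{B}=Z_A/Z_C$. If the real population contains this one, $\nu\ge n\,p_C$, then $N\ge VZ_C\langle n\rangle_C$. The brackets denote the posterior average in the coincidence model. Therefore
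\begin{equation}\label{eq:bayes}
\Od\le\frac{\mathcal{B}}{(1-Q)\,T_u\,V\,\langle n\rangle_C}.
\end{equation}
The prior odds that multiply $\mathcal{B}$ are thus limited by the number of hidden \emph{mergers} in the prior volume, however few flares are seen.

\emph{Localization.} The posterior density of the source at $x_f$ is $\rho=N^{-1}\int\nu(\theta,x_f)L\,\dd\theta$. Let $q_d$ be the posterior mean of $q$ for a source at that position. Then $AZ_A=N\rho\,q_d$, and
\begin{equation}\label{eq:rho}
\Od\le\frac{\rho}{(1-Q)\,T_u\,n_s},\qquad n_s\equiv\frac{A}{q_d}.
\end{equation}
The rate $n_s$ counts each merger with its efficiency relative to that of the detected event. If $q$ does not depend on $\theta$, then $n_s=n(z_f)$.

\emph{Flare rate.} For a Poisson background, the total rate density of cataloged flares at $f$ is $\Phi=A+b$. Equation~\eqref{eq:Tu} gives $\tau(\Delta t)T_u\le1$, so $H+b\ge\tau(\Delta t)T_u\Phi$. Using $q_d\le1$ in Eq.~\eqref{eq:poisson}, we find for any $q$
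\begin{equation}\label{eq:phi}
\Od\le\frac{\rho}{(1-Q)\,T_u\,\Phi}.
\end{equation}
This last form is a whole-catalog version of the limit in Ref.~\cite{lasky}. Unlike the other two, it needs information on the background.

\subsubsection{Mass-dependent efficiency}
Let $q$ depend on the primary mass $m$. Suppose that it is nondecreasing and rises no faster than $m^\gamma$, meaning that $q/m^\gamma$ is nonincreasing. For all $m$ and $m_0$,
\begin{equation}
q(m)\ge q(m_0)\min\{1,(m/m_0)^\gamma\}.
\end{equation}
Integrating over the merger rate gives $A\ge q(m_0)\,n_\gamma(m_0)$, where
\begin{equation}
n_\gamma(m_0)=\int\min\{1,(m/m_0)^\gamma\}\,\frac{\dd n}{\dd m}\,\dd m .
\end{equation}
We divide by $A\,n_\gamma(m_0)$ and average $m_0$ over the posterior of the event at $x_f$. This gives
\begin{equation}\label{eq:gamma}
\frac{1}{n_s}\le\Big\langle\frac{1}{n_\gamma(m_0)}\Big\rangle .
\end{equation}
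If $m_0$ is known exactly, equality holds for $q\propto\min(m,m_0)^\gamma$.

\subsubsection{Flare count}
Consider a class of mergers with expected number $N_m$, and let $\bar\lambda$ be the mean of $\int k\,\dd s$ over the class. The number of their cataloged flares is Poisson with mean $\bar\lambda N_m$. The catalog contains at least these flares. A Poisson variable with mean above $27.05$ is at most 20 with probability below $0.1$. A catalog of 20 flares therefore implies, for any background,
\begin{equation}\label{eq:count}
\bar\lambda<27.05/N_m\qquad(90\%\ \text{confidence}).
\end{equation}

\subsection{Observational inputs}\label{sec:inputs}
We use a flat cosmology with $H_0=67.7\ \mathrm{km\,s^{-1}\,Mpc^{-1}}$ and $\Omega_m=0.309$.

\emph{Merger rate.} GWTC-4.0 gives $R(0.2)=29^{+8.5}_{-6.5}\ \rate$ and $R\propto(1+z)^\kappa$ with $\kappa=3.2^{+0.94}_{-1.00}$ \cite{gwtc4}. We admit all populations of this form with $R(0.2)\ge22.5\ \rate$ and $\kappa\ge2.2$. For $z\ge0.2$ they satisfy
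\begin{equation}\label{eq:floor}
n(z)\ge18.75\,\Big(\frac{1+z}{1.2}\Big)^{1.2}\ \rate ,
\end{equation}
so $n(z_f)\ge23.3\ \rate$.

For primary masses of 5--20, 20--50 and 50--100 $\msun$, the lower ends of the GWTC-3 rate intervals are $13.3$, $2.5$ and $0.099\ \rate$ at $z=0.2$ \cite{gwtc3}. We evolve them in the same way. Their contributions to $n(z_f)$ are then these values times $1.035$.

\emph{Hidden time.} The flare peaked on MJD 58671, 47 days after the merger, with a rise time of 16 days \cite{veronesi}. Following Refs.~\cite{graham23,veronesi}, we allow delays between the rise time and 200 days, and we take $\tau$ uniform. O3 began on MJD 58574.6. Delays above 97 days therefore have $\bar\epsilon=0$, and
\begin{equation}
T_u\ge103\ \mathrm{d}=0.282\ \mathrm{yr}.
\end{equation}
This holds for every population and needs no GW selection function.

\emph{Coverage.} ZTF observed about half of the sky probability of GW190521 \cite{palmese}. Obscuration and recoil away from the observer hide further flares. We take $Q\le1/2$.

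\emph{Localization.} Ashton \emph{et al.} \cite{ashton21} report three-dimensional overlaps $\mathcal{I}=31$, $120$ and $14$ for the three discovery-paper waveforms. Their prior is proportional to $\dd x/(1+z)$ out to $D_L=10$ Gpc, with normalization $V_*=\int\dd x/(1+z)=167\ \mathrm{Gpc}^3$. Thus
\begin{equation}
\rho=\frac{\mathcal{I}}{(1+z_f)V_*}=0.13,\ 0.50,\ 0.06\ \mathrm{Gpc}^{-3}.
\end{equation}
We adopt the largest value. These posteriors use a reference prior on the binary parameters, whereas $\rho$ is defined with the population prior. Identifying the two is an approximation, which the catalog analyses also make. It does not enter Eq.~\eqref{eq:bayes}.

\section{Results}\label{sec:res}
We begin with the model of Morton \emph{et al.}, taking their $\mathcal{B}=e^{8.6}\simeq5400$ at face value. Their association prior plays the role of $p_A$, and their coincidence prior that of $p_C$.

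They do not state the upper end of their redshift prior. To cover the GWTC-2.1 distance interval, $3.3^{+2.8}_{-1.8}$ Gpc, it must reach at least $z=0.9$, so $V\ge129\ \mathrm{Gpc}^3$. The GWTC-2.1 median is $z\simeq0.55$, and a falling mass function favors larger redshifts. We therefore take the posterior mean redshift to be at least $z_f$. Since $n(z)$ is increasing and convex, Jensen's inequality gives $\langle n\rangle_C\ge n(z_f)$. Equation~\eqref{eq:bayes} becomes
\begin{equation}\label{eq:morton}
\Od\le\frac{\mathcal{B}}{0.5\times0.282\times129\times23.3}\le\frac{\mathcal{B}}{420}\le13 .
\end{equation}
For this delay window, no choice of AGN merger rate, overall efficiency or background can produce prior odds of $1/13$. They are at most $1/420$, and the quoted odds are too high by at least a factor of 30. If the redshift prior extended to $D_L=10$ Gpc, then $V=315\ \mathrm{Gpc}^3$ and the ceiling is $5.3$.

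We next count flares. The search of Ref.~\cite{graham23} covers $z\le1.2$ and contains 20 flares that peak between the start of O3 and 200 days after its end \cite{veronesi}. Take five shells of width $0.2$ between $z=0.2$ and $z=1.2$. Their volumes are $14.6$, $32.0$, $49.7$, $65.3$ and $78.0\ \mathrm{Gpc}^3$. At their inner edges Eq.~\eqref{eq:floor} gives $18.75$, $22.6$, $26.5$, $30.5$ and $34.6\ \rate$. The products sum to 7000 mergers per year, so $N_m\ge6300$ for the 330 days of O3. By Eq.~\eqref{eq:count},
\begin{equation}\label{eq:lambda}
\bar\lambda<0.43\% .
\end{equation}

This limit on the population mean allows any dependence of the efficiency on mass and distance. The limits of Refs.~\cite{cabrera,veronesi} concern detected mergers, and their likelihoods assign one efficiency to all events. If the efficiency is indeed constant, Eq.~\eqref{eq:lambda} improves the $3.1\%$ of Ref.~\cite{cabrera} by a factor of seven. A value of $3.1\%$ would predict at least 195 flares. The effective ZTF sky fraction is $0.44$ \cite{veronesi}, so the constant efficiency inside the footprint is below $1.0\%$, compared with $15.5\%$.

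For a constant efficiency we may therefore set $Q\le0.01$. Equation~\eqref{eq:rho} then gives
\begin{equation}\label{eq:const}
\Od\le\frac{0.50}{0.99\times0.282\times23.3}\le0.077 ,
\end{equation}
or an association probability of at most $0.072$. This replaces a $1\sigma$ limit of $0.32$, obtained for one background model, with a bound valid for every background.

For more general efficiencies we return to $Q\le1/2$, and Eq.~\eqref{eq:rho} reads
\begin{equation}\label{eq:general}
\Od\le\frac{3.55\ \rate}{n_s}.
\end{equation}
There are three cases of interest.
\begin{itemize}
\item If the efficiency varies arbitrarily with position and time but not with the binary, then $n_s\ge23.3\ \rate$ and $\Od\le0.16$.
\item If it increases with mass and is constant above $20\ \msun$, then $n_s\ge2.58\ \rate$ and $\Od\le1.4$.
\item If it increases at most linearly with mass, we place each mass bin at its lower edge. This gives $n_1(m_0)\ge125\ \rate\times\msun/\max(m_0,50\,\msun)$. The primary mass at the AGN is about $102\ \msun$ \cite{morton}, and we allow $130\ \msun$ for the posterior mean of this maximum. Equation~\eqref{eq:gamma} gives $n_s\ge0.96\ \rate$ and $\Od\le3.7$.
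\end{itemize}

A mechanism confined to binaries like GW190521 could have a much smaller $n_s$. For that case we use Eq.~\eqref{eq:phi}, assuming that $\Phi$ is uniform over the footprint, the 562-day search and $0.3<z<0.7$. The exposure is $0.44\times64.0\ \mathrm{Gpc}^3\times1.54\ \mathrm{yr}=43.3\ \mathrm{Gpc^3\,yr}$.

Six other flares lie in this shell, at $z=0.353$, $0.389$, $0.419$, $0.599$, $0.627$ and $0.693$ \cite{veronesi}. We omit a seventh with a photometric redshift and blazar-like activity \cite{cabrera}. The 90\% Poisson lower limit for six counts is $3.15$. Hence $\Phi\ge0.0727\ \rate$ and $\Od\le49$ for \emph{any} dependence on the binary. Odds of 400 would require fewer than $0.39$ expected flares in the shell. Six or more would then occur with probability below $4\times10^{-6}$.

The inequalities of Sec.~\ref{sec:meth} are exact, but these numbers depend on their inputs. Two dependences matter most.

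The first is the delay, since every ceiling scales as $1/T_u$. For an arbitrary nonincreasing $\tau$ beyond 16 days, Eq.~\eqref{eq:Tu} gives only $T_u\ge\int_{16\,\mathrm{d}}^{47\,\mathrm{d}}(1-\bar\epsilon)\,\dd s$. If $\bar\epsilon\le1/2$, the ceilings rise by at most a factor of $6.7$. The worst case is a distribution that ends just at the observed delay. Conversely, with the 200-day window, $\bar\epsilon\le1/2$ and the median merger rate, Eqs.~\eqref{eq:morton} and~\eqref{eq:const} both fall by a factor of $2.1$.

The second is the localization, since every ceiling except Eq.~\eqref{eq:morton} scales as $\rho$. We have not evaluated $\rho$ for the GWTC-2.1 map used in Ref.~\cite{cabrera}. Our constant-efficiency bound stays below theirs for any $\rho<3\ \mathrm{Gpc}^{-3}$. This is six times our value and more than thirteen times the mean density in the 90\% volume of Ref.~\cite{palmese}. Priors that favor unequal masses can exceed it. In the normalization of Ref.~\cite{ashton21}, the odds of Ref.~\cite{bustillo} would correspond to $\rho\simeq4\ \mathrm{Gpc}^{-3}$, for which Eq.~\eqref{eq:const} gives $\Od\le0.62$.

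\section{The Hubble Constant}\label{sec:H0}
Taking the association as certain, Morton \emph{et al.} obtain $H_0=102^{+27}_{-25}\ \mathrm{km\,s^{-1}\,Mpc^{-1}}$. Palmese \emph{et al.} \cite{palmese} stressed that such a measurement must be averaged with the coincidence hypothesis. The ceiling limits what survives this average.

Let $H_0$ be part of $\Lambda$, and let $p_0(\Lambda)$ be the posterior given that the pair is not associated. At fixed $\Lambda$ that hypothesis has probability $1/[1+\Od(\Lambda)]$. Bayes' theorem then gives the full posterior
\begin{equation}\label{eq:H0}
p(\Lambda)=p_0(\Lambda)\,\frac{1+\Od(\Lambda)}{1+\langle\Od\rangle_0}.
\end{equation}

Suppose that $\Od\le\bar\Od$ throughout the prior, and put $g=(1+\bar\Od)^{1/2}$. The candidate changes the relative probability of any two values of $H_0$ by at most a factor $g^2$. Moreover, a set $E$ with $p_0(E)=u$ has $p(E)\le g^2u/(g^2u+1-u)$. The excess of this bound over $u$ is largest at $u=1/(1+g)$. Applying this to $E$ and its complement, we obtain
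\begin{equation}\label{eq:tv}
|p(E)-p_0(E)|\le\frac{g-1}{g+1}\le\frac{\bar\Od}{4},
\end{equation}
a familiar inequality for bounded density ratios \cite{derobertis}.

For a constant efficiency, Eq.~\eqref{eq:const} shows that the candidate cannot favor our fiducial $H_0$ over any other value by more than a factor of $1.08$. At other values the ceiling is set by $\rho/n$ at the corresponding distance along the line of sight. If this ratio stays within five times its fiducial value, no interval of $H_0$ changes its probability by more than $0.09$.

For the model of Ref.~\cite{morton} the restriction is weaker. Hold the detector-frame merger population fixed, and suppose that the remaining data leave their flat-in-log prior on $H_0$ unchanged. Their $\ln\mathcal{B}=8.5$ for this prior then gives $\langle\Od\rangle_0\le12$. By Eq.~\eqref{eq:H0}, every range of $H_0$ keeps at least $1/13$ of its prior probability.

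\section{Conclusions}
We have shown that undetected mergers place a ceiling, Eq.~\eqref{eq:ceiling}, on the odds of an electromagnetic counterpart. It needs no model of AGN variability, and the overall flare efficiency enters only through the factor $1-Q$. Table~\ref{tab} collects its values for GW190521.

\begin{table}[t]
\caption{Upper limits on the odds $\Od$ and probability $P$ that ZTF19abanrhr is the counterpart of GW190521, for the inputs of Sec.~\ref{sec:inputs}. The last row assumes a Poisson background and a uniform flare rate. The others hold for any background.}
\label{tab}
\begin{tabular}{lccc}
\toprule
Flare efficiency & $\Od$ & $P$ & Earlier value\\
\midrule
Constant & 0.077 & 0.072 & $P<0.32$ \cite{cabrera}\\
Independent of the binary & 0.16 & 0.14 & \\
Saturated above $20\ \msun$ & 1.4 & 0.58 & \\
At most linear in mass & 3.7 & 0.79 & \\
AGN model of Ref.~\cite{morton} & 13 & 0.93 & $\Od\simeq400$ \cite{morton}\\
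Arbitrary & 49 & 0.98 & \\
\bottomrule
\end{tabular}
\end{table}

The ceiling explains how the single-event and catalog analyses could differ so widely. The mass function that gives a large Bayes factor also describes many lighter mergers, and these compete for the same flare. Once they are counted, the $400:1$ odds fall to at most $13:1$. If flaring does not depend on the binary, the association is disfavored under every background. A mechanism that strongly selects massive binaries remains possible, and our upper limits are not evidence for or against one.

The result also bears on future searches. Showing that a flare came from a merger removes the background $b$, but leaves $H$ untouched. To reach odds of 100 with $n_s=20\ \rate$, $T_u=0.25$ yr and $Q\le1/2$, Eq.~\eqref{eq:rho} requires $\rho\ge250\ \mathrm{Gpc}^{-3}$. The region of a localization with that density cannot exceed $4\times10^6\ \mathrm{Mpc}^3$. Confident associations will need localizations of this quality, a much shorter hidden time, or flare properties that single out the parent binary.

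\begin{thebibliography}{99}
\bibitem{discovery} R. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{125}, 101102 (2020).
\bibitem{graham20} M. J. Graham \emph{et al.}, Phys. Rev. Lett. \textbf{124}, 251102 (2020).
\bibitem{mckernan19} B. McKernan \emph{et al.}, Astrophys. J. Lett. \textbf{884}, L50 (2019).
\bibitem{ashton21} G. Ashton, K. Ackley, I. Maga\~na Hernandez, and B. Piotrzkowski, arXiv:2009.12346.
\bibitem{bustillo} J. Calder\'on Bustillo \emph{et al.}, arXiv:2112.12481.
\bibitem{morton} S. L. Morton, S. Rinaldi, A. Torres-Orjuela, A. Derdzinski, M. P. Vaccaro, and W. Del Pozzo, arXiv:2310.16025.
\bibitem{gwtc21} R. Abbott \emph{et al.}, Phys. Rev. D \textbf{109}, 022001 (2024).
\bibitem{vaccaro} M. P. Vaccaro \emph{et al.}, Astron. Astrophys. \textbf{685}, A51 (2024).
\bibitem{palmese} A. Palmese, M. Fishbach, C. J. Burke, J. T. Annis, and X. Liu, arXiv:2103.16069.
\bibitem{graham23} M. J. Graham \emph{et al.}, Astrophys. J. \textbf{942}, 99 (2023).
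\bibitem{veronesi} N. Veronesi, S. van Velzen, and E. M. Rossi, arXiv:2405.05318.
\bibitem{cabrera} T. Cabrera, A. Palmese, and M. Fishbach, arXiv:2510.20767.
\bibitem{zhu} L.-G. Zhu, L. He, X. Chen, and W. Zhao, arXiv:2601.08286.
\bibitem{review} L. He \emph{et al.}, arXiv:2609.39224.
\bibitem{ashton18} G. Ashton \emph{et al.}, Astrophys. J. \textbf{860}, 6 (2018).
\bibitem{lasky} P. D. Lasky, F. Panther, and N. Sarin, arXiv:2612.27026.
\bibitem{sutherland} W. Sutherland and W. Saunders, Mon. Not. R. Astron. Soc. \textbf{259}, 413 (1992).
\bibitem{reid} D. B. Reid, IEEE Trans. Autom. Control \textbf{24}, 843 (1979).
\bibitem{tagawa} H. Tagawa \emph{et al.}, arXiv:2310.18392.
\bibitem{kingman} J. F. C. Kingman, \emph{Poisson Processes} (Oxford University Press, 1993).
\bibitem{gwtc4} LIGO Scientific, Virgo, and KAGRA Collaborations, arXiv:2508.18083.
\bibitem{gwtc3} R. Abbott \emph{et al.}, Phys. Rev. X \textbf{13}, 011048 (2023).
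\bibitem{derobertis} L. DeRobertis and J. A. Hartigan, Ann. Stat. \textbf{9}, 235 (1981).
\end{thebibliography}
\end{document}
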